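\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sineb}{\operatorname{Sine}_\beta}
\newcommand{\Sop}{\mathtt{Sine}_\beta}
\newcommand{\Cop}{\mathtt{Circ}_{\beta,n}}
\newcommand{\res}{\mathtt r\,}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Exact coupling and the optimal rate in the operator limit of the circular beta ensemble}
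\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $\beta>0$ we couple the circular beta ensembles to the $\Sineb$ process so that, outside an event of probability $O(L^2/n^2)$, all scaled ensembles of size at least $n$ have exactly the same points in $[-L,L]$ as the limit. After a unitary change of coordinates, the squared Hilbert--Schmidt distance of the inverse Dirac operators is then of order $\log n/n^3$. The best previous bound was of order $1/n$. We show that no coupling beats $\log n/n^3$, and that none beats $1/n$ without a change of coordinates.
\end{abstract}

\section{Introduction}

Fix $\beta>0$. Valk\'o and Vir\'ag (2017) found a random Dirac operator $\Cop$ whose spectrum is the size $n$ circular beta ensemble, multiplied by $n$ and extended periodically, and an operator $\Sop$ whose spectrum is the limiting $\Sineb$ process. Their inverses $\res\Cop$ and $\res\Sop$ act on a common $L^2$ space. Let $\lambda_{k,n}$ and $\lambda_k$, $k\in\ZZ$, be the eigenvalues of $\Cop$ and $\Sop$ in increasing order, with $k=1$ for the smallest positive one.

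We study the distance of the two operators in the best possible coordinates,
\begin{equation}\label{Sigma}
\Sigma_n:=\min_{U\text{ unitary}}\|\res\Sop-U(\res\Cop)U^*\|_{\HS}^2=\sum_{k\in\ZZ}\big(\lambda_k^{-1}-\lambda_{k,n}^{-1}\big)^2 .
\end{equation}
(The identity is explained in Section \ref{s:HS}.) The main theorem of Valk\'o and Vir\'ag (2020) is a coupling in which $U=I$ gives the bound $\log^6n/n$. Kwak (2026) lowered this to order $1/n$. We determine the optimal order of $\Sigma_n$ by making the eigenvalues equal on a nearly macroscopic window.

\begin{theorem}\label{t:main}
There is a coupling of $\Sop$ and all the operators $\Cop$, $n\ge1$, and a constant $C=C(\beta)$, with the following properties.
\begin{enumerate}[(a)]
\item For all $n\ge1$ and $L\ge1$, with probability at least $1-CL^2/n^2$,
\[
\spec(\mathtt{Circ}_{\beta,N})\cap[-L,L]=\spec(\Sop)\cap[-L,L]\qquad\text{for all }N\ge n.
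\]
\item For $n\ge2$ and $1\le t\le n^5$,
\[
\PP\Big(\Sigma_n>t\,\frac{\log n}{n^3}\Big)\le Ct^{-2/5}.
\]
Moreover, almost surely $\Sigma_n\le \log^4n/n^3$ for all large $n$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:main}
The two spectra, restricted to $[-L,L]$ with $L\ge1$, are within $CL^2/n^2$ in total variation. In the coupling of Theorem \ref{t:main}, for every $a>1/2$, almost surely for all large $n$,
\[
\lambda_{k,n}=\lambda_k\qquad\text{for all }|k|\le n/\log^a n .
\]
\end{corollary}

For comparison, Valk\'o and Vir\'ag (2020) obtain $|\lambda_{k,n}-\lambda_k|\le(1+k^2)n^{-1/2+\eps}$ for $|k|\le n^{1/2-\eps}$, and uniform convergence for $|k|\le n^{1/4}/\log^2n$. Our total variation bound tends to zero whenever $L=o(n)$. For $L\ge 2\pi n$ the periodicity of $\spec(\Cop)$ becomes visible.

The next result shows that the order in Theorem \ref{t:main}(b) is optimal, including the factor $\log n$, and that the unitary in \eqref{Sigma} is necessary.

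\begin{theorem}\label{t:lower}
In every coupling of $\Sop$ and the operators $\Cop$,
\begin{enumerate}[(a)]
\item $\limsup_{n}\PP(\Sigma_n<t\log n/n^3)\le C\sqrt t$ for all $t>0$, with $C=C(\beta)$;
\item $\liminf_n n\|\res\Sop-\res\Cop\|_{\HS}^2>0$ almost surely.
\end{enumerate}
\end{theorem}

Our coupling is built from the spectra. We do not claim that it keeps the driving paths of the operators close.

\subsection*{Structure of the paper}

The points of the ensemble solve $\psi(\phi)\in2\pi\ZZ$ for a random increasing function $\psi$ (Section \ref{s:op}). Suppose that we add to $\psi$ a function which winds once around the circle but nearly vanishes around $0$. This inserts one point and hardly moves those near $0$.

For suitable added functions the new points have an explicit law. After a change of variables, its density relative to the larger circular ensemble is $1+O(1/n)$, and the leading correction is quadratic in the empirical measure (Section \ref{s:def}). A window of angular size $\theta$ sees only a fraction $\theta^2$ of such a correction (Section \ref{s:cov}). Inserting a point therefore costs $\theta^2/n$ in total variation (Section \ref{s:step}), and summing these costs gives the coupling (Section \ref{s:all}).

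Sections \ref{s:HS} and \ref{s:proof} deduce Theorem \ref{t:main}, and Section \ref{s:lower} proves Theorem \ref{t:lower}. Two computations are deferred to the Appendix.

\subsection*{Historical background}

Killip and Nenciu (2004) described the circular beta ensemble by independent Verblunsky coefficients, and Killip and Stoiciu (2009) found its scaling limit. Nakano (2014) and Valk\'o and Vir\'ag (2017) identified this limit with $\Sineb$.

The coupling of Valk\'o and Vir\'ag (2020) embeds a random walk into hyperbolic Brownian motion. For a different coupling, Kwak (2026) proves that $n\|\res\Sop-\res\Cop\|^2_{\HS}$ converges almost surely to an explicit positive limit. He does not prove a lower bound over all couplings. Theorem \ref{t:lower}(b) supplies one.

More is known for special $\beta$. For $\beta=2$, Maples, Najnudel and Nikeghbali (2019) give an almost sure coupling with a polynomial rate. Also for $\beta=2$, Meckes and Meckes (2016) and Cai (2025) compare the laws of the number of points in a set, the latter with rate $L^2/n^2$. Forrester and Shen (2025) obtain expansions in $n^{-2}$ for $\beta=1,2,4$, and for the two-point function when $\beta$ is even. The $n^{-2}$ term of the $\beta=2$ gap probability does not vanish, so the power of $n$ in Theorem \ref{t:main}(a) cannot be improved in general. Methods taken from earlier work are credited where they are used.

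\section{Operators and random polynomials}\label{s:op}

Put $\kappa=\beta/2$ and $\TT=\R/2\pi\ZZ$, and let $m$ be the uniform probability measure on $\TT$. Constants $C,c$ may depend on $\beta$ and on their subscripts. Exponents called $A$ are absolute. All may change from line to line.

\subsection{The operators and their spectra}

The circular beta ensemble is the law $\PP_n$ on $\TT^n$ with density proportional to $\prod_{j<l}|e^{ix_j}-e^{ix_l}|^\beta$.

Each Dirac operator is defined by a path in the upper half plane, with imaginary part $y(t)$, $t\in[0,1)$. For $\Cop$ the path is constant on each $[k/n,(k+1)/n)$. For $\Sop$ we have $\log y(t)=B(\tau)-\tau/2$, where $\tau=-\frac4\beta\log(1-t)$ and $B$ is Brownian motion. The inverses are injective self-adjoint Hilbert--Schmidt operators on $L^2([0,1),\R^2)$. For $s<t$, the upper right entry of the kernel is
\begin{equation}\label{entry}
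-\tfrac12\sqrt{y(t)/y(s)};
\end{equation}
see Section 2 of Valk\'o and Vir\'ag (2020).

\begin{theorem}[Killip and Stoiciu 2009; Nakano 2014; Valk\'o and Vir\'ag 2017]\label{t:spec}
The spectrum of $\Cop$ has the law of $\{nx_j+2\pi nk: j\le n,\,k\in\ZZ\}$ under $\PP_n$. It converges in law to $\spec(\Sop)$, which is stationary with intensity $1/2\pi$.
\end{theorem}

Let $\cN(x)$ be the number of eigenvalues of $\Sop$ between $0$ and $x$, and let $\Delta(x)=\cN(x)-|x|/2\pi$. Define $\cN_n,\Delta_n$ in the same way for $\Cop$.

\begin{theorem}[Najnudel and Vir\'ag 2021; Kritchevski, Valk\'o and Vir\'ag 2012]\label{t:var}
For all $n$ and $x$ we have $\EE\Delta(x)^2+\EE\Delta_n(x)^2\le C\log(2+|x|)$. As $x\to\infty$, $\Delta(x)/\sqrt{\log x}$ converges in law to a nondegenerate centered normal variable.
\end{theorem}

\subsection{Polynomial coordinates}

We use standard facts about the Schur algorithm; see Simon (2005). Let $\cM_n$ be the manifold of probability measures $\sum_jw_j\delta_{\phi_j}$ on $\TT$ with exactly $n$ atoms. Define polynomials $Z,F,F^*$ by
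\[
Z(z)=\prod_j(1-ze^{-i\phi_j}),\qquad \frac{F(z)}{Z(z)}=\sum_j\frac{w_j}{1-ze^{-i\phi_j}},\qquad F^*(z)=z^{n-1}\overline{F(1/\bar z)}.
\]
The Schur function of the measure is $\omega F^*/F$ for some $|\omega|=1$, and
\begin{equation}\label{ZF}
Z=F-\omega zF^*,\qquad \sum_j\frac{w_j}{e^{i\phi_j}-z}=\frac{\omega F^*(z)}{Z(z)}.
\end{equation}
The pair $(F,\omega)$ is a smooth global coordinate system on $\cM_n$. Here $F$ ranges over all polynomials $\prod_{j=1}^{n-1}(1-\bar z_jz)$ with $|z_j|<1$. The atoms are the solutions of $\psi_n(\phi)\in2\pi\ZZ$, where
\[
\psi_n(\phi)=\arg\omega+n\phi-2\arg F(e^{i\phi})
\]
and $\arg F$ is the branch vanishing at $z=0$. Since $\psi_n$ is the phase of the Blaschke product $\omega zF^*/F$, we have $\psi_n'\ge1$.

Let $\QQ_n$ be the law on $\cM_n$ under which the atoms have law $\PP_n$ and the weights are an independent Dirichlet$(\kappa,\dots,\kappa)$ vector. Killip and Nenciu (2004) proved that under $\QQ_n$ the Verblunsky coefficients $\alpha_0,\dots,\alpha_{n-1}$ are independent, $\alpha_{n-1}$ is uniform on the circle, and $\alpha_{n-1-j}$ has density proportional to $(1-|\alpha|^2)^{\kappa j-1}$ on the disk for $1\le j<n$.

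The density below is that of Killip and Kozhan (2017), written in terms of coefficients. The tail bound is the usual Pr\"ufer phase estimate.

\begin{lemma}\label{l:poly}
Let $R(F)=\prod_{j,l}(1-z_j\bar z_l)$. Under $\QQ_n$, the pair $(F,\omega)$ has Lebesgue density proportional to $R(F)^{\kappa-1}$, and
\[
\QQ_n\Big(\max_\phi|\arg F(e^{i\phi})|>t\Big)\le Cn^Ce^{-t}.
\]
\end{lemma}

\begin{proof}
The Schur algorithm gives $\omega=\alpha_{n-1}$ and $F=F_{n-1}$, where $F_0=1$,
\[
F_j(z)=F_{j-1}(z)+\gamma_jz^j\overline{F_{j-1}(1/\bar z)},\qquad \gamma_j=\omega\bar\alpha_{n-1-j}.
\]
The map $(F_{j-1},\gamma_j)\mapsto F_j$ has real Jacobian $(1-|\gamma_j|^2)^{j-1}$. The strong Szeg\H{o} identity for the weight $|F|^{-2}$ reads $R(F)=\prod_j(1-|\gamma_j|^2)^j$. This gives the density.

For fixed $\phi$, rotation invariance shows that $\arg F(e^{i\phi})$ has the law of $\sum_j\arg(1+\gamma_j)$. The terms are independent, symmetric and bounded by $\frac\pi2|\gamma_j|$, and $\EE|\gamma_j|^2\le C/j$. Thus $\EE e^{\pm\arg F(e^{i\phi})}\le n^C$. Take a union bound over $n$ equally spaced angles and use the monotonicity of $\psi_n$.
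\end{proof}

\section{Coupling construction}

\subsection{A covariance bound}\label{s:cov}

For $x\in\TT^N$ let $\nu=\sum_j\delta_{x_j}-Nm$, and let $\|\nu\|_*$ be the supremum of $|\nu(I)|$ over arcs $I$. Integration by parts gives
\begin{equation}\label{crude}
|\nu^{\otimes s}(g)|\le C_s\|\nu\|_*^s\|g\|_{C^s},\qquad g\in C^\infty(\TT^s).
\end{equation}
Let $\cH$ be the operator on $C^\infty(\TT^2)$ that multiplies the Fourier coefficient $\hat g(k,l)$ by $-\sgn(kl)$.

\begin{lemma}\label{l:cov}
Let $1/N\le\theta\le1/4$, and let $f$ be a function of the point configuration in $(-\theta,\theta)$ with $|f|\le1$. The following bounds hold under $\PP_N$.
\begin{enumerate}[(a)]
\item For $g\in C^\infty(\TT^s)$, with $r$ depending only on $s$,
\[
\EE|\nu^{\otimes s}(g)|\le C_s\|g\|_{C^r},\qquad |\Cov(f,\nu^{\otimes s}(g))|\le C_s\theta\|g\|_{C^r}.
\]
\item For $g\in C^\infty(\TT^2)$, with an absolute $r$,
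\[
|\Cov(f,\nu^{\otimes2}(g))|\le C\theta^2\|\cH g\|_{C^r([-1,1]^2)}+C\theta N^{-1}\|g\|_{C^r}.
\]
\end{enumerate}
\end{lemma}

The proof is in Section \ref{a:cov}.

\subsection{Deformed ensembles}\label{s:def}

Fix $1\le D<N$ and $P(z)=\prod_{l=1}^D(1-\bar a_lz)$ with $|a_l|<1$. The $a_l$ may vanish, so $P=1$ is allowed for every $D$. Put $u(\phi)=-2\arg P(e^{i\phi})$. Then $D+u'$ is the sum of the Poisson kernels at the $a_l$.

Sample $(F,\omega)$ from $\QQ_{N-D}$. The element $(FP,\omega)$ of $\cM_N$ has atoms $\phi_1,\dots,\phi_N$, which we list in random order. They are the solutions of
\begin{equation}\label{def}
\psi_{N-D}(\phi)+D\phi+u(\phi)\in2\pi\ZZ .
\end{equation}
Let $\PP_N^{D,P}$ be the law of the points $x_j=\phi_j+u(\phi_j)/N$. Counting solutions of \eqref{def} in an arc gives $\|\nu\|_*\le1+\max|\arg F|$. The same holds without deformation. By Lemma \ref{l:poly}, under both $\PP_N$ and $\PP_N^{D,P}$,
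\begin{equation}\label{tail}
\PP(\|\nu\|_*>t)\le CN^Ce^{-t}.
\end{equation}

Let $V$ be the space of functions $\Re(zg(z)/P(z))$, $z=e^{i\phi}$, where $g$ is a polynomial of degree less than $D$. It has real dimension $2D$, its elements have mean zero, and it contains $u'=-2\Re(zP'/P)$. The functions $g/P$ form the model space of the Blaschke product with zeros $a_l$. The reproducing kernel of that space shows that the orthogonal projection onto $V$ in $L^2(m)$ has kernel
\begin{equation}\label{K}
K(x,y)=2\Re\frac{1-e^{i(D(x-y)+u(x)-u(y))}}{e^{-i(x-y)}-1},\qquad K(x,x)=2D+2u'(x).
\end{equation}

\begin{proposition}\label{p:exact}
There is $C_0=C_0(\beta)$ such that for $N\ge C_0D$ the density of $(\phi_j)$ with respect to $\PP_N$ is proportional to
\[
q(\phi)\prod_j|P(e^{i\phi_j})|^{-\beta},\qquad\text{where}\quad q(\phi)=\int_V\prod_j(1-i\xi(\phi_j))^{-\kappa}\,d\xi .
\]
\end{proposition}

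\begin{proof}
Write $(\tilde F,\omega)$ for the coordinates on $\cM_N$, and let $P^*=\prod_l(z-a_l)$. Define two maps from $\cM_N$ to the ring $\mathbb C[z]/(P^*)\cong\R^{2D}$:
\[
T_1=\tilde F^*,\qquad T_2=\sum_j\frac{w_j}{e^{i\phi_j}-z}=\omega Z^{-1}T_1.
\]
Their common zero set consists of the pairs $(FP,\omega)$. We write $\delta(T)$ for the vague limit of $\mathbf 1(|T|<\eps)$ divided by the volume of the $\eps$-ball. The map $T_1$ is an affine submersion, so by Lemma \ref{l:poly} the law of $(FP,\omega)$ is proportional to $R(F)^{\kappa-1}\delta(T_1)\,d\tilde F\,d\omega$.

Multiplication by $\omega Z^{-1}$ has real determinant $\prod_l|Z(a_l)|^{-2}$. Hence $\delta(T_1)=\prod_l|Z(a_l)|^{-2}\delta(T_2)$. On the zero set, \eqref{ZF} gives $Z(a_l)=F(a_l)P(a_l)$, and
\[
R(FP)=R(F)R(P)\prod_l|F(a_l)|^2 .
\]
Using Lemma \ref{l:poly} in size $N$, we find that the law of $(FP,\omega)$ is proportional to
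\[
\prod_l|Z(a_l)|^{-\beta}\,\delta(T_2)\,\QQ_N=\prod_j|P(e^{i\phi_j})|^{-\beta}\,\delta(T_2)\,\QQ_N .
\]

It remains to integrate out $w$. We have $T_2=\sum_jw_j\mathbf v(\phi_j)$, where the coordinates of $\mathbf v$ form a basis of $V$. A nonzero element of $V\oplus\R$ has at most $2D<N$ zeros, so $w\mapsto T_2$ is a submersion on the simplex. The $w$-integral is thus the integral of the Dirichlet density against $\delta(T_2)$.

Replace the $w_j$ by independent Gamma$(\kappa)$ variables. By homogeneity this multiplies the integral by the constant $\EE S^{-2D}$, where $S$ is Gamma$(\kappa N)$. For almost every $\phi$, any $2D$ of the vectors $\mathbf v(\phi_j)$ are linearly independent, by analyticity. The sum over such a set of indices has a density in $L^p$ for some $p=p(\kappa)>1$. Split the indices into two halves. If $C_0$ is large, Young's inequality shows that both half sums have $L^2$ densities. By Fubini's theorem our integral is their convolution at $0$, and by Plancherel's theorem this is a constant times $q(\phi)$.
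\end{proof}

Call $G=\sum_{s=0}^{A}\nu^{\otimes s}(g_s)$ \emph{tame} if $\|g_s\|_{C^r}\le C_rD^{A_r}$ for every $r$, uniformly in $N$, where $A_r$ depends only on $r$. Sums and products of tame statistics are tame.

\begin{proposition}\label{p:exp}
Let $\delta>0$ be a sufficiently small absolute constant. Suppose that $D\le N^\delta$ and $\|u\|_{C^r}\le M_r$ for all $r$. For large $N$, on the event $\Omega=\{\|\nu\|_*\le N^\delta\}$,
\begin{equation}\label{exp}
\frac{d\PP_N^{D,P}}{d\PP_N}=\rho+O(N^{-3}),\qquad \rho=1-\frac\kappa N(Q-\EE_NQ)+\frac G{N^2}.
\end{equation}
Here $G$ is tame, $\EE_NG=0$, and
\[
Q=\nu^{\otimes2}\big(c_u+\tfrac12K\big),\qquad c_u(x,y)=\frac{u(x)-u(y)}2\cot\frac{x-y}2 .
\]
The multiplicative constants and the threshold for $N$ may depend on $(M_r)$. The exponents do not.
\end{proposition}

The proof is in Section \ref{a:exp}. It is essential that the $1/N$ term has no part linear in $\nu$. By \eqref{tail}, the expansion \eqref{exp} also holds in $L^1(\PP_N)$ on the whole space.

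\subsection{Single step comparison}\label{s:step}

We first choose the polynomial that inserts a point.

\begin{lemma}\label{l:P}
Fix an integer $b\ge1$. For $d\ge d_0(b)$ there are polynomials $P_d$ of degree at most $d$, with $P_d(0)=1$ and no zeros in the closed disk, such that $u_d(x)=-2\arg P_d(e^{ix})$ and $\sigma(x)=x+u_d(x)$ satisfy, for every $r$,
\[
\|u_d\|_{C^r}\le C_{r,b},\qquad \|\sigma\|_{C^r([-2,2])}\le C_{r,b}d^{-r},\qquad |\sigma(x)|\le C_{r,b}d^{-r}|x|^b\quad(|x|\le2).
\]
\end{lemma}

\begin{proof}
Take a smooth odd function on $\TT$ that equals $-x$ on $[-2,2]$. It has the form $-2\arg P_\infty(e^{ix})$, where $P_\infty$ is analytic with real coefficients, smooth and zero-free on the closed disk, and $P_\infty(0)=1$. Truncate the Taylor series of $P_\infty$ at degree $d$. Add the real polynomial of degree less than $b$ that restores the derivatives of orders $0,\dots,b-1$ at $z=1$. The result is within $C_{r,b}d^{-r}$ of $P_\infty$ in $C^r$ of the closed disk, for every $r$. Finally divide by its value at $0$. This value is positive for large $d$, so the argument does not change.
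\end{proof}

The absolute constant $b$ is fixed in the next proof. Let $n$ be large, $1\le L\le n/4$ and $\theta=L/n$. Set
\[
d=d_0\quad\text{if }\theta\le n^{-1/4},\qquad d=\lfloor n^\delta\rfloor-1\quad\text{otherwise}.
\]
Taking $x_j\in(-\pi,\pi]$, denote the laws of $\{Nx_j\}\cap(-L,L)$ under $\PP_N$, $\PP_N^{d,1}$ and $\PP_N^{d+1,P_d}$ by $\mu_N$, $\tilde\mu_N$ and $\hat\mu_N$. We write $\|\cdot\|$ for the total variation norm.

\begin{proposition}\label{p:step}
For $n\le N<2n$ we have $\|\tilde\mu_N-\tilde\mu_{N+1}\|\le C\theta^2/n$.
\end{proposition}

\begin{proof}
We compare both laws with $\hat\mu_{N+1}$.

\emph{Step 1: $\|\hat\mu_{N+1}-\tilde\mu_{N+1}\|\le C\theta^2/n$.} Apply Proposition \ref{p:exp} to both laws. By \eqref{K}, the kernels of the two statistics $Q$ differ by
\[
g=c_{u_d}+\Re\big(e^{id(x-y)}h\big),\qquad h(x,y)=\frac{1-e^{i(\sigma(x)-\sigma(y))}}{e^{-i(x-y)}-1}.
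\]
For every $r$, the functions $c_{u_d}$ and $h$ are bounded in $C^r(\TT^2)$ uniformly in $d$, and $\|h\|_{C^r([-1,1]^2)}\le C_rd^{-r}$. The multiplier of $\cH$ equals $1$ at $(d+k,-d+l)$ when $|k|,|l|<d$. The rapid decay of $\hat h$ therefore gives $\|(\cH-I)(e^{id(x-y)}h)\|_{C^r}\le C_r$. It follows that $\|\cH g\|_{C^r([-1,1]^2)}\le C_r$ uniformly in $d$.

Use Lemma \ref{l:cov}(b) for $g$ and Lemma \ref{l:cov}(a) for the tame terms. This gives
\[
\|\hat\mu_{N+1}-\tilde\mu_{N+1}\|\le C\big(\theta^2n^{-1}+d^A\theta n^{-2}+n^{-3}\big).
\]
We have $n\theta\ge1$. If $\delta$ is small then $d^A\le Cn\theta$ for both choices of $d$, and the claim follows.

\emph{Step 2: $\|\tilde\mu_N-\hat\mu_{N+1}\|\le Cn^{-3}$.} Build both ensembles from the same $\psi=\psi_{N-d}$. Their scaled points are $N\phi_k$ and $N\hat\phi_k+\sigma(\hat\phi_k)$, where
\[
\psi(\phi_k)+d\phi_k=2\pi k,\qquad \psi(\hat\phi_k)+d\hat\phi_k+\sigma(\hat\phi_k)=2\pi k .
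\]
For both choices of $d$, Lemma \ref{l:P} gives $|\sigma|\le\eps:=Cn^{-b/4}$ on $[-3\theta,3\theta]$. Both left sides are increasing functions of the angle, and the first has derivative at least $1$. So if either $k$th point lies in $[-L-\frac12,L+\frac12]$, then $|\phi_k-\hat\phi_k|\le\eps$, and the two points are within $(N+1)\eps$.

Now move each scaled point by an independent uniform variable on $[-t,t]$, $t<1/2$, before restricting to $(-L,L)$. The two resulting laws are within $Cn^2\eps/t$ in total variation.

We claim that this smoothing changes each law by at most $C(n^At+n^{-3})$. At a cost of $Cn^{-3}$ we may replace the ensemble by $\rho$ times the circular ensemble. The function $\rho$ and its gradient are bounded by $Cn^A$. As a function of one angle, the circular density is a multiple of $|T(e^{ix})|^\beta$, with $T$ a polynomial of degree at most $N$. It has at most $2N$ intervals of monotonicity, and by Bernstein's inequality its maximum is at most $CN$ times its integral. Hence each partial derivative of the circular density has $L^1$ norm at most $CN^2$. This proves the claim.

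The exponent $A$ does not depend on $b$. Take $t=n^{-A-3}$ and $b\ge4(A+8)$.
\end{proof}

\subsection{Coupling all sizes}\label{s:all}

Let $\mu_\infty$ be the law of $\spec(\Sop)\cap(-L,L)$. We identify measures with their densities relative to a common dominating measure.

\begin{proposition}\label{p:sup}
For $n\ge n_0(\beta)$ and $1\le L\le n/4$ we have $\int\sup_{N\ge n}|\mu_N-\mu_\infty|\le CL^2/n^2$.
\end{proposition}

\begin{proof}
In this proof maxima are over $n\le N\le2n$. Proposition \ref{p:step} gives $\int\max|\tilde\mu_N-\tilde\mu_n|\le C\theta^2$. We show next that $\int\max|\mu_N-\tilde\mu_N|\le C\theta^2$.

If $\theta\le n^{-1/4}$ then $d$ is a constant. Proposition \ref{p:exp} and Lemma \ref{l:cov} give $\|\mu_N-\tilde\mu_N\|\le C\theta^2/n$, and we sum over $N$.

Otherwise, note that by \eqref{crude} the density in \eqref{exp} is $1+O(N^{A\delta-1})$ on $\Omega$. Thus $|\mu_N-\tilde\mu_N|\le n^{-1/2}\tilde\mu_N+\eps_N$, where $\eps_N$ comes from $\Omega^c$ and has mass at most $Cn^{-3}$. This suffices, because $\int\max\tilde\mu_N\le C$ and $n^{-1/2}\le\theta^2$.

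Together these bounds give $\int\max|\mu_N-\mu_n|\le CL^2/n^2$. Apply this with $n,2n,4n,\dots$ and sum. The densities $\mu_N$ converge almost everywhere and in $L^1$, with the stated bound. By Theorem \ref{t:spec} the limit is $\mu_\infty$.
\end{proof}

To treat all windows at once we use a form of the maximal agreement construction; see V\"ollering (2016) and Thorisson (2016).

\begin{proposition}\label{p:cpl}
There is a coupling with property (a) of Theorem \ref{t:main}.
\end{proposition}

\begin{proof}
Let $\cL_N,\cL_\infty$ be the laws of the full spectra. For $j\ge0$ let $\mathcal F_j$ be generated by the points in the window $(-2^j,2^j)$. The window for $j=-1$ is empty. Let $\varrho_{N,j}$ be the density, on $\mathcal F_j$, of the absolutely continuous part of $\cL_N$ with respect to $\cL_\infty$. Put $s_{N,j}=\min(1,\varrho_{N,0},\dots,\varrho_{N,j})$ and $s_{N,-1}=1$.

Sample $X$ from $\cL_\infty$ and an independent uniform $W\in[0,1]$. Let $J_N$ be the largest $j\le N$ with $W\le s_{N,j}(X)$. Then
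\begin{equation}\label{dom}
\PP(X\in\cdot\,,J_N\ge j)\le\cL_N\quad\text{on }\mathcal F_j.
\end{equation}
We define $X_N$ on $\{J_N=j\}$ for $j=N,N-1,\dots,-1$ in turn, so that it agrees with $X$ in window $j$. Suppose that the residual measure $\pi_j=\cL_N-\PP(X_N\in\cdot\,,J_N>j)$ is nonnegative. By \eqref{dom} it dominates $\PP(X\in\cdot\,,J_N=j)$ on $\mathcal F_j$. On $\{J_N=j\}$, sample $X_N$ from $\pi_j$ conditioned to agree with $X$ in window $j$. Then $\pi_{j-1}\ge0$. The final residual is nonnegative and has mass zero, so $X_N$ has law $\cL_N$.

For $2^j\le n/4$ and $n\ge n_0$, Proposition \ref{p:sup} gives
\[
\PP(J_N<j\text{ for some }N\ge n)\le\sum_{i=0}^j\int\sup_{N\ge n}(1-\varrho_{N,i})^+d\cL_\infty\le C4^j/n^2 .
\]
Choose $L<2^j\le2L$. The cases $L>n/8$ and $n<n_0$ are covered by enlarging $C$. Finally, sample each operator from its conditional law given its spectrum.
\end{proof}

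\section{Hilbert--Schmidt bounds}\label{s:HS}

The Hoffman--Wielandt inequality for compact self-adjoint operators (Bhatia and Elsner 1994) shows that the sum in \eqref{Sigma} is a lower bound for every $U$. Both inverses have orthonormal eigenbases indexed by $\ZZ$, and the unitary that matches them gives equality. This proves \eqref{Sigma}.

\begin{proposition}\label{p:HS}
If the spectra of $\Sop$ and $\Cop$ agree in $[-L,L]$, then
\[
\Sigma_n\le\frac C{L^2}\int_{|x|\ge L}\frac{\Delta(x)^2+\Delta_n(x)^2}{x^2}\,dx .
\]
\end{proposition}

\begin{proof}
By symmetry it is enough to treat $k\ge1$. The open interval $I_k$ between $\lambda_k$ and $\lambda_{k,n}$ is contained in $(L,\infty)$, and
\[
\sum_{k\ge1}(\lambda_k^{-1}-\lambda_{k,n}^{-1})^2=\int_L^\infty\!\!\int_L^\infty\frac{\#\{k:x,y\in I_k\}}{x^2y^2}\,dx\,dy .
\]
For almost all $x<y$ the numerator is $(\cN(x)-\cN_n(y))^++(\cN_n(x)-\cN(y))^+$. With $M=\max(|\Delta|,|\Delta_n|)$, this is at most
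\[
2\Big(M(x)-\frac{|x-y|}{4\pi}\Big)^++2\Big(M(y)-\frac{|x-y|}{4\pi}\Big)^+ .
\]
In the first term use $y^{-2}\le L^{-2}$ and integrate over $y$. The second term is symmetric.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Use the coupling of Proposition \ref{p:cpl}, which gives (a). By Theorem \ref{t:var}, the bound in Proposition \ref{p:HS} has mean at most $CL^{-3}\log(2+L)$. For $1\le L\le n$, Markov's inequality gives
\[
\PP\Big(\Sigma_n>t\frac{\log n}{n^3}\Big)\le C\frac{L^2}{n^2}+C\frac{n^3}{tL^3}.
\]
Take $L=nt^{-1/5}$ to get the first claim of (b).

Next fix $a>1/2$ and let $L_n=n/\log^an$. By (a), the probability that the spectra differ in $[-L_n,L_n]$ for some $n\in[2^j,2^{j+1})$ is $O(j^{-2a})$. So almost surely they agree there for all large $n$. By \eqref{tail} and the Borel--Cantelli lemma, we also have $\sup|\Delta_n|\le C\log n$ for all large $n$. Finally,
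\[
I=\int_{|x|\ge2}\frac{\Delta(x)^2}{|x|\log^{2.1}|x|}\,dx
\]
has finite mean by Theorem \ref{t:var}. Proposition \ref{p:HS} now gives $\Sigma_n\le C(1+I)L_n^{-3}\log^{2.1}n$ for large $n$. With $a=0.6$ this is eventually below $\log^4n/n^3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
The first claim follows from Theorem \ref{t:main}(a). For the second, the bound on $\Delta_n$ gives $|\lambda_{k,n}|\le2\pi|k|+C\log n$ for all large $n$. Apply the almost sure agreement just proved, with an exponent strictly between $1/2$ and $a$.
\end{proof}

\section{Lower bounds}\label{s:lower}

\begin{proof}[Proof of Theorem \ref{t:lower}]
(a) With probability tending to one, both $\lambda_{3n}$ and $\lambda_{3n,n}$ lie in $(4\pi n,7\pi n)$. Put $Y_x=\cN(x+2\pi n)-\cN(x)-n$. The same expression for $\cN_n$ vanishes by periodicity. Hence on this event
\[
\int_0^{2\pi n}|Y_x|\,dx\le\int_0^{4\pi n}|\cN-\cN_n|\,dx\le\sum_{k=1}^{3n}|\lambda_k-\lambda_{k,n}|\le(7\pi n)^2\sqrt{3n\Sigma_n}.
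\]
By stationarity and Theorem \ref{t:var}, $\PP(|Y_x|<s\sqrt{\log n})\le Cs+o(1)$ uniformly in $x$. By Markov's inequality, with probability at least $1-2Cs-o(1)$ we have $|Y_x|\ge s\sqrt{\log n}$ on half of $[0,2\pi n]$. Then $\Sigma_n\ge cs^2\log n/n^3$, which proves (a).

(b) Keep only the entry \eqref{entry}, for $0<s<1/4<t<3/4$. For $\Cop$ it is constant in $t$ on each grid interval $I=[k/n,(k+1)/n)$ contained in $(1/4,3/4)$. The squared $L^2(I)$ distance from a function $g$ to the constants is $\frac n2\iint_{I^2}(g(t)-g(t'))^2dt\,dt'$. The function $y$ of $\Sop$ is continuous and positive on $[0,3/4]$. So for a random $c'>0$ not depending on $n$,
\[
\|\res\Sop-\res\Cop\|_{\HS}^2\ge c'\sum_IV_I,\qquad V_I=n\iint_{I^2}\log^2\frac{y(t)}{y(t')}\,dt\,dt' .
\]
For fixed $n$ the $V_I$ are independent, and Brownian scaling gives $\PP(V_I\ge n^{-2})\ge c$. Hoeffding's inequality and the Borel--Cantelli lemma show that $\sum_IV_I\ge c/n$ for all large $n$.
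\end{proof}

\section{Appendix}

\subsection{Proof of the covariance bound}\label{a:cov}

We use loop equations, as in Johansson (1998) and, on the circle, Lambert (2021). For smooth $v$ on $\TT$ put
\[
\partial_v=\frac1N\sum_jv(x_j)\frac\partial{\partial x_j},\qquad S_v=-\frac1N\Big[(1-\kappa)\sum_jv'(x_j)+\kappa\sum_{j,l}c_v(x_j,x_l)\Big],
\]
where $c_v(x,x)=v'(x)$. Changing variables along the flow of $v$ gives, for smooth $G$,
\begin{equation}\label{ibp}
\EE\,\partial_vG=\EE[GS_v],\qquad \EE\,\partial_w\partial_vG=\EE[G(S_vS_w-\partial_vS_w)].
\end{equation}
Let $v_k=e^{ikx}-1$ and $p_k=\nu(e^{ikx})$, so $p_0=0$. Summing a geometric series yields
\begin{equation}\label{loop}
S_{v_k}=-i\sgn(k)\Big(\kappa p_k+\frac{R_k}N\Big),\qquad \partial_{v_k}p_l=il\,\mathbf 1_{k+l=0}+\frac{il}N(p_{k+l}-p_l)
\end{equation}
for $k,l\ne0$. Here $R_k=\overline{R_{-k}}=(1-\kappa)kp_k+\kappa\sum_{l=1}^{k-1}p_lp_{k-l}$ for $k>0$.

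\begin{proof}[Proof of Lemma \ref{l:cov}]
\emph{Moments.} For real $v$ we have $|\partial_vS_v|\le C\|v\|_{C^2}^2$, and \eqref{ibp} gives $\EE S_v^{2j}=(2j-1)\EE[S_v^{2j-2}\partial_vS_v]$. So $\|S_v\|_{L^j}\le C_j\|v\|_{C^2}$. Also $|R_k|\le C|k|^3(1+\|\nu\|_*)^2$. From \eqref{loop} and \eqref{tail} we get
\begin{equation}\label{mom}
\|p_k\|_{L^j}\le C_j|k|^3 .
\end{equation}
Expanding $g$ in a Fourier series proves the first bound of (a).

\emph{Localized vector fields.} Fix a smooth $\zeta$ supported in $(-2,2)$ and equal to $1$ on $[-1,1]$. If $v(0)=0$, put $\tilde v(x)=v(x)\zeta(x/\theta)$. We claim that for $v(0)=w(0)=0$,
\begin{equation}\label{loc}
\EE|\partial_{\tilde v}S_{\tilde w}|\le C\theta^2\|v\|_{C^2}\|w\|_{C^2},\qquad \|S_{\tilde v}\|_{L^2}\le C\theta\|v\|_{C^2}.
\end{equation}
The second bound follows from the first by \eqref{ibp}. For the first, normalize both $C^2$ norms to $1$. The $j$th derivatives of $\tilde v,\tilde w$ are then $O(\theta^{1-j})$ for $j\le2$, and
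\[
-N^2\partial_{\tilde v}S_{\tilde w}=(1-\kappa)\sum_j(\tilde v\tilde w'')(x_j)+2\kappa\sum_{j,l}\tilde v(x_j)\,\partial_xc_{\tilde w}(x_j,x_l).
\]
With $t(y)=\cot(y/2)\mathbf 1_{|y|>4\theta}$, for $|x|\le2\theta$ and $|y|\le\pi$ we have
\[
\partial_xc_{\tilde w}(x,y)=-\tfrac12\tilde w'(x)t(y)+O\big(\theta(\theta+|y|)^{-2}\big).
\]
By Theorem \ref{t:var}, the number of points in $[-y,y]$ has $L^2$ norm at most $CNy$ for $y\ge\theta$. Summing over dyadic scales shows that $\sum_l\theta(\theta+|x_l|)^{-2}$ has $L^2$ norm at most $CN$. Since $t$ is odd, $\sum_lt(x_l)=\nu(t)$. Integration by parts and Theorem \ref{t:var} bound its $L^2$ norm by $C\int\sqrt{N|y|}\,|dt(y)|\le C\sqrt{N/\theta}\le CN$. The Cauchy--Schwarz inequality now gives $N^2\EE|\partial_{\tilde v}S_{\tilde w}|\le CN\theta+CN^2\theta^2$, which proves \eqref{loc}.

\emph{Part (a).} By approximation, assume that $f$ is a smooth function of finitely many sums $\sum_jh(x_j)$ with $h\in C_c^\infty(-\theta,\theta)$. Subtract its mean. Then $\partial_vf=\partial_{\tilde v}f$ and $\partial_w\partial_vf=\partial_{\tilde w}\partial_{\tilde v}f$.

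We show by induction on the degree that $\EE[fG]=O(\theta)$ for every monomial $G$ in the $p_k$, with a constant polynomial in the frequencies. Degree zero is trivial. For a monomial $G$ and $v=v_k$, two uses of \eqref{ibp} give
\[
\EE[fGS_v]=\EE[f\,\partial_vG]+\EE\big[f(GS_{\tilde v}-\partial_{\tilde v}G)\big].
\]
The last term is $O(\theta)$ by \eqref{mom}, \eqref{loc} and $|\partial_{\tilde v}p_l|\le C|kl|\theta$. By \eqref{loop}, $\partial_vG$ is a combination of monomials of lower degree, plus terms that are $O(1/N)$ in $L^1$. So $\EE[fGS_v]=O(\theta)$. Then \eqref{loop} gives $\EE[fGp_k]=O(\theta)$, which completes the induction. Fourier expansion proves (a).

\emph{Part (b).} By \eqref{loop},
\[
S_{v_k}S_{v_l}-\partial_{v_k}S_{v_l}=-\kappa^2\sgn(kl)\,p_kp_l+\text{const}+N^{-1}G_{k,l}.
\]
Here $G_{k,l}$ is a polynomial of degree at most $4$ in the $p_j$, with frequencies and coefficients polynomially bounded in $k,l$. Apply (a) to $G_{k,l}$, use \eqref{ibp}, and sum over $k,l$:
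\[
\kappa^2\EE[f\nu^{\otimes2}(g)]=\mathcal B(\cH g)+O(\theta N^{-1}\|g\|_{C^r}),\qquad \mathcal B(h):=\sum_{k,l}\hat h(k,l)\,\EE\,\partial_{v_l}\partial_{v_k}f .
\]
By \eqref{ibp} and \eqref{loc} we have $|\EE\,\partial_{v_l}\partial_{v_k}f|\le C\theta^2k^2l^2$, so $|\mathcal B(h)|\le C\theta^2\|h\|_{C^r}$.

Writing out the derivatives shows that $\mathcal B(h)$ involves only $h(x,y)-h(x,0)-h(0,y)+h(0,0)$ and its first derivatives, at points of $(-\theta,\theta)^2$. We may therefore multiply $\cH g$ by a fixed cutoff that is supported in $(-1,1)^2$ and equals $1$ on $[-\frac12,\frac12]^2$. This proves (b).
\end{proof}

\subsection{Proof of the density expansion}\label{a:exp}

The first step is a change of variables of the kind used by Shcherbina (2014) and Bekerman, Figalli and Guionnet (2015). The second is an Edgeworth expansion.

\begin{proof}[Proof of Proposition \ref{p:exp}]
\emph{Change of variables.} Let $\Phi$ be the inverse of $\phi\mapsto\phi+u(\phi)/N$, and put
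\[
\ell(x,y)=\log\frac{|e^{i\Phi(x)}-e^{i\Phi(y)}|}{|e^{ix}-e^{iy}|},\qquad \ell(x,x)=\log\Phi'(x).
\]
By Proposition \ref{p:exact}, the density in \eqref{exp} is proportional to
\[
q(\Phi(x))\exp\Big(\kappa\sum_{j,l}\ell(x_j,x_l)+(1-\kappa)\sum_j\log\Phi'(x_j)-\beta\sum_j\log|P(e^{i\Phi(x_j)})|\Big).
\]
The map $\Phi$ pushes $Nm$ to $(N+u')m$. Since $D+u'$ is a sum of Poisson kernels, we get $N\int\ell(x,y)\,dm(y)=\log|P(e^{i\Phi(x)})|$. Up to a constant, the exponent is therefore $\kappa\nu^{\otimes2}(\ell)+(1-\kappa)\nu(\log\Phi')$. In every $C^r$ norm, $\ell=-c_u/N+O(N^{-2})$ and $\log\Phi'=-u'/N+O(N^{-2})$. Expand the exponential to third order and use \eqref{crude}. On $\Omega$ it is a constant times
\begin{equation}\label{first}
1-\frac1N\big[\kappa\nu^{\otimes2}(c_u)+(1-\kappa)\nu(u')\big]+\frac{\text{tame}}{N^2}+O(N^{A\delta-4}).
\end{equation}

\emph{Truncating the integral $q$.} Put
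\[
\Lambda(g)=\sum_jg(\phi_j)-Nm(g)=m(gu')+\nu(g\circ\Phi).
\]
From \eqref{K} we have $\|K\|_{C^r}\le C_rD^{r+1}$. Hence $\|\xi\|_{C^r}\le C_rD^{r+1/2}\|\xi\|_2$ for $\xi\in V$. On $\Omega$ this implies $\sum_j\xi(\phi_j)^2\ge\frac N2\|\xi\|_2^2$ and $\xi(\phi_j)^2\le M\|\xi\|_2^2$, with $M=CD$.

Substitute $\xi=\eta/\sqrt{\kappa N}$ and let $T=\kappa N/M$. The concavity of $\log(1+x)$ gives
\[
\prod_j|1-i\xi(\phi_j)|^{-\kappa}\le(1+\|\eta\|_2^2/T)^{-T/4}.
\]
The $\eta$-integral over $\|\eta\|_2>N^\delta$ is thus at most
\[
e^{-N^{2\delta}/16}\int_V(1+\|\eta\|_2^2/T)^{-T/8}d\eta\le C^De^{-N^{2\delta}/16},
\]
which is smaller than any power of $N$.

\emph{Expanding the integrand.} For $\|\eta\|_2\le N^\delta$, use the series of the logarithm and $m(\eta)=0$. The integrand equals
\[
\exp\Big(-\frac{\|\eta\|_2^2}2+\sum_{s\ge1}N^{-s/2}\Psi_s\Big),\qquad \Psi_s=\frac{i^s}{\kappa^{s/2}}\Big[\frac\kappa s\Lambda(\eta^s)-\frac{m(\eta^{s+2})}{s+2}\Big],
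\]
and $|\Psi_s|\le(CN^{A\delta})^s$. Expand in powers of $N^{-1/2}$ through order seven. The error is $O(N^{A\delta-4})$ times the Gaussian factor. Odd orders are odd in $\eta$ and integrate to zero. The remaining integrals can be extended to $V$ with negligible error. They become expectations for the Gaussian field $\eta$ with covariance $K$, and by Wick's formula they are tame.

The coefficient of $1/N$ is the Gaussian expectation of $\Psi_2+\frac12\Psi_1^2$. Up to a constant it equals
\[
\EE_\eta\Big[-\tfrac12\Lambda(\eta^2)+\tfrac13\Lambda(\eta)m(\eta^3)-\tfrac\kappa2\Lambda(\eta)^2\Big].
\]
Recall that $K(x,x)=2D+2u'(x)$, $u'\in V$, $1\perp V$ and $\Lambda(1)=0$. The three terms are therefore
\[
-\Lambda(u'),\qquad 2\Lambda(u'),\qquad -\tfrac\kappa2\big[m(u'^2)+2\nu(u'\circ\Phi)+\nu^{\otimes2}(K(\Phi,\Phi))\big].
\]
Replacing $\Phi$ by the identity changes these by $1/N$ times a tame statistic. So on $\Omega$, $q(\Phi(x))$ is a constant times
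\begin{equation}\label{second}
1+\frac1N\Big[h_0+(1-\kappa)\nu(u')-\frac\kappa2\nu^{\otimes2}(K)\Big]+\frac{\text{tame}}{N^2}+O(N^{A\delta-4}),
\end{equation}
where $h_0=O(D^A)$ does not depend on $x$.

\emph{Normalization.} In the product of \eqref{first} and \eqref{second} the terms $(1-\kappa)\nu(u')/N$ cancel. For small $\delta$, the density on $\Omega$ is thus a constant times $1+H+O(N^{-3})$, where
\[
H=\frac{h_0-\kappa Q}N+\frac{\text{tame}}{N^2}.
\]
By \eqref{tail}, the probability of $\Omega^c$ under either law is smaller than any power of $N$. Integrating determines the constant, and the density on $\Omega$ equals
\[
1+\frac{H-\EE_NH}{1+\EE_NH}+O(N^{-3}).
\]
Lemma \ref{l:cov}(a) gives $\EE_NH=O(D^A/N)$, and \eqref{exp} follows.
\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

F. Bekerman, A. Figalli and A. Guionnet (2015). Transport maps for $\beta$-matrix models and universality. \emph{Comm. Math. Phys.} 338.

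R. Bhatia and L. Elsner (1994). The Hoffman--Wielandt inequality in infinite dimensions. \emph{Proc. Indian Acad. Sci. Math. Sci.} 104.

M. Cai (2025). Rates of bulk convergence for ensembles of classical compact groups. arXiv:2508.21274.

P. J. Forrester and B.-J. Shen (2025). Finite size corrections in the bulk for circular $\beta$ ensembles. arXiv:2505.09865.

K. Johansson (1998). On fluctuations of eigenvalues of random Hermitian matrices. \emph{Duke Math. J.} 91.

R. Killip and R. Kozhan (2017). Matrix models and eigenvalue statistics for truncations of classical ensembles of random unitary matrices. \emph{Comm. Math. Phys.} 349.

R. Killip and I. Nenciu (2004). Matrix models for circular ensembles. \emph{Int. Math. Res. Not.} 2004(50).

R. Killip and M. Stoiciu (2009). Eigenvalue statistics for CMV matrices: from Poisson to clock via random matrix ensembles. \emph{Duke Math. J.} 146.

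E. Kritchevski, B. Valk\'o and B. Vir\'ag (2012). The scaling limit of the critical one-dimensional random Schr\"odinger operator. \emph{Comm. Math. Phys.} 314.

H.-G. Kwak (2026). Operator limits of random matrices: Edge universality and sharp approximations. arXiv:2610.35808.

G. Lambert (2021). Mesoscopic central limit theorem for the circular $\beta$-ensembles and applications. \emph{Electron. J. Probab.} 26.

K. Maples, J. Najnudel and A. Nikeghbali (2019). Strong convergence of eigenangles and eigenvectors for the circular unitary ensemble. \emph{Ann. Probab.} 47.

E. Meckes and M. Meckes (2016). Self-similarity in the circular unitary ensemble. \emph{Discrete Anal.}; arXiv:1507.05876.

J. Najnudel and B. Vir\'ag (2021). Uniform point variance bounds in classical beta ensembles. \emph{Random Matrices Theory Appl.} 10; arXiv:1904.00858.

F. Nakano (2014). Level statistics for one-dimensional Schr\"odinger operators and Gaussian beta ensemble. \emph{J. Stat. Phys.} 156.

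M. Shcherbina (2014). Change of variables as a method to study general $\beta$-models: bulk universality. \emph{J. Math. Phys.} 55.

B. Simon (2005). \emph{Orthogonal Polynomials on the Unit Circle, Part 1.} American Mathematical Society.

H. Thorisson (2016). Convergence in density in finite time windows and the Skorohod representation. \emph{Electron. Commun. Probab.} 21.

B. Valk\'o and B. Vir\'ag (2017). The $\Sineb$ operator. \emph{Invent. Math.} 209.

B. Valk\'o and B. Vir\'ag (2020). Operator limit of the circular beta ensemble. \emph{Ann. Probab.} 48; arXiv:1710.06988.

F. V\"ollering (2016). On maximal agreement couplings. Preprint.

\endgroup
\end{document}
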